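# Generation of many-body singlet states of spin-1 bosons in polylogarithmic time by collective adiabatic merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a collective adiabatic merging (CAM) protocol, in which singlet pairs of antiferromagnetic spin-1 bosons are transferred in batches from tight lattice wells into one collector mode. Within the Bose-Hubbard model at bounded density, we prove that it generates the $N$-body singlet for every even $N$, with any prescribed fidelity below one and without postselection, in a time $O(\ln^2N\,\ln\ln N)$. Adiabatic magnetic-field ramps at the same density take a time of order $N$. The merging uses only bounded, spin-independent tunneling and bias ramps, and it tolerates static calibration errors whose size does not shrink with $N$. We also prove that a time of order $\ln N$ is necessary with these controls.

## I. Introduction

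The many-body singlet is the zero-field ground state of an antiferromagnetic spin-1 condensate [1,2]. It is the standard example of a fragmented condensate, and it is a resource for gradient magnetometry and decoherence-free encoding [3]. It is hard to prepare because its gap is small. With spin interaction energy $U_s$ per atom, the gap is $3U_s/N$, and the singlet remains the approximate ground state only for a quadratic Zeeman energy $|q|\lesssim U_s/N^2$ [4].

Several routes have been explored. Sun, Xu, Pu, and Zhang proposed stepwise adiabatic merging (SAM), in which two equal singlets are repeatedly joined in a double well [5]. Their simulations reach $N=16$, with fidelity 77.5%, or above 90% after postselection. Sala *et al.* designed an approximate shortcut for the field ramp [6]. Xu, Yi, and Zhang optimized a sequence of multilevel oscillations and found a fidelity above 99% for $N=1000$, in a time comparable to the inverse gap [7]. Evrard *et al.* brought about 100 sodium atoms close to the singlet with a locally adiabatic ramp, whose duration scales as $N/U_s$ [8]. A heralded cavity scheme has been proposed [9], and few-body singlets have been formed in lattice sites [10]. Logarithmic preparation times have been proved for GHZ states with engineered all-to-all couplings [11]. For the bosonic singlet, we know of no published deterministic scheme with a fidelity guarantee in a time sublinear in $N$ at fixed density.

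We keep the merging idea of Ref. [5] and change what is merged. Two large singlets have a soft relative mode: the global singlet with spin 2 in each well lies only $O(U_s/N)$ above their product. We instead merge one large singlet with many *pairs* at once. The large singlet acts on each pair as a coherent drive, which keeps the local gap open. Its own soft modes carry spin, so rotational symmetry prevents their independent excitation. The atom number can then grow by a fixed factor in each step.

Several ideas are borrowed. A condensate has been proposed as a pump that keeps a gap open in the preparation of Laughlin states [12]. The singlet is known to be an angular average of polar states [2,13]. Our proof combines the creation-operator (coupled-cluster) expansion [14] with the optimal truncation of adiabatic series [15]. Existing adiabatic theorems do not give our result directly. The general ones cost a power of $N$, and the many-body ones in Ref. [16] assume geometrically local, bounded interactions.

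Section II defines the model and the protocol. Section III presents three ingredients of the analysis, Sec. IV gives the main results, and Sec. V concludes. The detailed proofs are in the Appendixes.

## II. Hamiltonian and CAM protocol

Take $N/2-1$ tight wells and one collector, each with a single orbital. Their Cartesian spin-1 annihilation operators are $a_{j\alpha}$ and $b_\alpha$, with $\alpha=x,y,z$. The Hamiltonian is

$$
\begin{aligned}
H={}&\sum_j\Big[\frac{U_0}{2}n_j(n_j-1)+\frac{U_2}{2}(\mathbf S_j^2-2n_j)+\varepsilon_jn_j\Big]\\
&+\frac{u_0}{2}n_b(n_b-1)+\frac{u_2}{2}(\mathbf S_b^2-2n_b)-\sum_jJ_j(\mathbf b^\dagger\!\cdot\mathbf a_j+\mathbf a_j^\dagger\!\cdot\mathbf b),
\end{aligned}\tag{1}
$$

with $U_0,U_2>0$. We set $\hbar=1$ and measure time in units of $1/U_2$. Zeeman terms are restored in Sec. IV.

The $K$-body singlet of the collector is $|K\rangle\propto(\mathbf b^\dagger\!\cdot\mathbf b^\dagger)^{K/2}|0\rangle$. Initially each well and the collector hold a two-body singlet. This is the output of the first SAM step, and Appendix F gives an exact way to make it. The fidelity $F$ is the probability of ending in $|N\rangle$.

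One CAM step empties $m$ wells and takes the collector from $|K-2m\rangle$ to $|K\rangle$. During the step, $u_0$ and $u_2$ are constants with

$$
0\le u_0\le U_0/K,\qquad 0\le u_2\le U_2/K. \tag{2}
$$

Thus the collector is no denser than a singly occupied well. It may be enlarged between steps, or be large from the start.

Idle wells have $J_j=0$. For the active wells we set $J_j=\Omega_j/\sqrt K$ and $\varepsilon_j=\delta_j+U_0/2+U_2+u_0(K-\tfrac12)-u_2$, where

$$
\Omega_j=\omega_j\,e^{1-\cosh s},\qquad \delta_j=U_0(\tanh s-1)+d_j,\qquad s=t/\tau\in[-s_P,s_P]. \tag{3}
$$

Here $s_P=\ln(4P)$, and the integer $P$ sets the accuracy. For a nominal amplitude $\omega>0$, the constants $\omega_j$ and $d_j$ may take any values, known or unknown, with

$$
\omega/2\le\omega_j\le2\omega,\qquad |d_j|\le U_0/10. \tag{4}
$$

If the collector holds $K'$ atoms, the next step uses $m=\max(1,\lfloor\lambda K'\rfloor)$ wells, or all remaining wells if there are fewer. The constant $\lambda\le1/4$ is fixed below. Each step is therefore either a *bulk step*, with $m\le\lambda K$, or a *seed step*, with $m=1$ and $4\le K<1/\lambda$. In both cases $\sum_jJ_j^2\le\omega^2$, and the biases are bounded independently of $N$.

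Throughout, $C$ denotes positive constants that depend only on $U_0/U_2$ and $\omega/U_2$.

## III. Three key ingredients

First, the collector can be eliminated exactly. Let $n$ and $\mathbf S$ be the total number and spin of the active wells. Let $\Pi$ project the collector and the active wells onto total number $K$ and total spin zero. For a state $\chi$ of the active wells alone, define

$$
Q\chi\propto\Pi\big(e^{\sqrt K\,b_z^\dagger}|0\rangle\otimes\chi\big), \tag{5}
$$

with the constant chosen so that $Q$ maps the vacuum to $|K\rangle$. Appendix A shows that $HQ=Q\tilde H$, up to a constant energy, where

$$
\tilde H=\sum_jh_j+\frac1K\sum_{j,k}W_{jk},\qquad
h_j=\frac{U_0}{2}n_j^2+\frac{U_2}{2}\mathbf S_j^2+\delta_jn_j-\Omega_j(a_{jz}+a_{jz}^\dagger), \tag{6}
$$

$$
W_{jk}=\frac{Ku_0}{2}n_jn_k+\frac{Ku_2}{2}\mathbf S_j\!\cdot\mathbf S_k
+\Omega_j\Big[n_ka_{jz}+\sum_{\alpha=x,y}(a_{k\alpha}^\dagger a_{kz}-a_{kz}^\dagger a_{k\alpha})a_{j\alpha}\Big]. \tag{7}
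$$

The wells are thus driven independently, apart from a coupling of order $m/K$ per well. The operator $\tilde H$ is not Hermitian, so we will measure all errors after applying $Q$.

Second, a driven well has a gap that does not depend on $K$. Along the ramp (3), the ground state of $h_j$ is unique and has a gap of at least some $\Delta>0$, uniformly over the range (4). It tends to the two-body singlet as $s\to-\infty$ and to the vacuum as $s\to+\infty$. Appendix B proves this by a positivity argument.

Third, the error of a step is exponentially small, with a prefactor only linear in $m$.

**Proposition.** *There are constants $\lambda$, $C_0$, and $P_0$, depending only on $U_0/U_2$ and $\omega/U_2$, with the following property. If $P\ge P_0$ and $\tau\ge C_0P$, each step maps $|K-2m\rangle$ and $m$ singlet pairs to $|K\rangle$ and $m$ empty wells, up to a phase and a vector of norm at most*

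$$
C\,m\,\tau s_P\,e^{-P}. \tag{8}
$$

For large $m$, the state is not close to a product over the wells. Appendix C therefore writes it as the exponential of a sum of cluster excitations and solves for the exponent. Appendix D converts that solution into Eq. (8).

## IV. Efficient generation of singlet states

We now join the steps.

**Theorem 1.** *Let $N\ge4$ be even, $0<\eta\le1/2$, and $L=\ln(N/\eta)$. There is a choice of $P$ and $\tau$ such that, for all parameters obeying Eqs. (2) and (4), the CAM protocol reaches $F\ge1-\eta$ in a total time*

$$
T\le \frac{C}{U_2}\,(\ln N)\,L\ln L. \tag{9}
$$

*Every tight well has $\langle n_j^2\rangle\le C$ at all times.*

*Proof.* The evolution is unitary, so the errors (8) add. The values of $m$ sum to less than $N/2$, which gives

$$
\sqrt{1-F}\le CN\tau\ln(4P)\,e^{-P}. \tag{10}
$$

Choose $\tau=C_0P$ and $P=\lceil3L\rceil+P_1$, with $P_1\ge P_0$ a large integer constant. The right side is then at most $CNe^{-2P/3}\le\eta/N$.

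Since $\max(1,\lfloor x\rfloor)\ge x/2$, every step but the last multiplies the collector population by at least $1+\lambda$. There are thus at most $1+\ln N/\ln(1+\lambda)$ steps. Each lasts $2\tau\ln(4P)$, which proves Eq. (9). The occupation bound is shown in Appendix D. ∎

At fixed fidelity, or even at infidelity $1/N$, the time is $O(\ln^2N\ln\ln N)$. This is within a factor $O(\ln N\ln\ln N)$ of the best possible with these controls.

**Theorem 2.** *Start from the same state and evolve with Eq. (1). Allow arbitrary time-dependent biases and interaction strengths, and any tunneling with $\sum_jJ_j^2\le\omega^2$. Reaching fidelity $F$ requires*

$$
T\ge\frac{\ln(FN/2)}{8\omega}. \tag{11}
$$

The proof is in Appendix E.

The short duration also relaxes the requirements on field and lifetime, as shown in Appendix F. A uniform linear Zeeman term has no effect, whatever its direction and time dependence. A quadratic Zeeman energy adds at most $N|q|T/2$ to $\sqrt{1-F}$. Uniform one-body loss at rate $\Gamma$ multiplies $F$ by $e^{-\Gamma NT}$. The table compares the resulting scalings with those of the locally adiabatic ramp, at fixed fidelity and $U_s\sim U_2$. We write $\mathcal L=\ln^2N\ln\ln N$.

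| | Field ramp [4,8] | CAM |
|---|---|---|
| Duration $U_2T$ | $N$ | $\mathcal L$ |
| Tolerated residual $q/U_2$ | $1/N^2$ | $1/(N\mathcal L)$ |
| Tolerated loss rate $\Gamma/U_2$ | $1/N^2$ | $1/(N\mathcal L)$ |

Because $q\propto B^2$, the tolerated field falls as $N^{-1/2}$ up to logarithms, instead of $N^{-1}$.

The fidelity is also easy to observe. Under Eq. (1) the total spin stays zero, and $|N\rangle$ is the only singlet of $N$ atoms in one orbital. Hence $F$ equals the probability that all tight wells are empty, which needs no spin-resolved detection.

These results have three limitations. They assume defect-free input pairs, since pair errors add. They treat the collector as one orbital over a bias range of about $2U_0$. This is more demanding than the usual single-mode condition and, like it, cannot hold for an arbitrarily large cloud. Finally, we have not evaluated the constants, so we claim no speed advantage at any particular $N$.

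## V. Conclusion

Merging a growing singlet with many singlet pairs at once avoids the $1/N$ gap that slows both field ramps and double-well merging at fixed density. The CAM protocol is deterministic, works for every even $N$, and provably reaches fidelity $1-\eta$ in a time polylogarithmic in $N/\eta$. Its ramps need no finer calibration as $N$ grows. Whether the lower bound $\ln N$ can be attained with the same robustness remains open.

## Appendix A: Elimination of the collector

On the range of $\Pi$ we have $n_b=K-n$ and $\mathbf S_b^2=\mathbf S^2$. With our choice of $\varepsilon_j$, this gives all terms of Eqs. (6) and (7) that do not contain $\Omega_j$.

The tunneling commutes with $\Pi$. For $|\beta\rangle=e^{\sqrt Kb_z^\dagger}|0\rangle$ we have $\mathbf a_j^\dagger\!\cdot\mathbf b\,|\beta\rangle=\sqrt K\,a_{jz}^\dagger|\beta\rangle$, and

$$
\sqrt K\,b_z^\dagger|\beta\rangle=n_b|\beta\rangle,\qquad
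\sqrt K\,b_\alpha^\dagger|\beta\rangle=(b_\alpha^\dagger b_z-b_z^\dagger b_\alpha)|\beta\rangle\quad(\alpha=x,y).
$$

Next to $\Pi$, we may replace $n_b$ by $K-n$. We may also replace the rotation generator $b_\alpha^\dagger b_z-b_z^\dagger b_\alpha$ by $-\sum_k(a_{k\alpha}^\dagger a_{kz}-a_{kz}^\dagger a_{k\alpha})$. This gives the remaining terms, so $HQ=Q\tilde H$.

We also need the norm of $Q\chi$. Call a vector *axial* if it is invariant under rotations about $z$ and under reflections in planes containing $z$. Such a vector has $S_z=0$. A reflection multiplies its component with number $n$ and spin $S$ by $(-1)^{n+S}$. Hence $\ell_\pm=(n\pm S)/2$ are nonnegative integers.

Identify collector states with polynomials in $\mathbf b^\dagger$. The state with $p$ atoms, spin $S$, and zero projection is $r^pP_S(\cos\vartheta)$, where $P_S$ is a Legendre polynomial. Its squared Fock norm is $(p-S)!!\,(p+S+1)!!/(2S+1)$. Its overlap with $|\beta\rangle$ is its value at $\sqrt K\,\mathbf e_z$, namely $K^{p/2}$. Coupling to total spin zero contributes a squared Clebsch-Gordan coefficient $1/(2S+1)$.

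The $(n,S)$ component of $\chi$ therefore has weight $K^p/[(p-S)!!\,(p+S+1)!!]$ with $p=K-n$, or zero if $S>p$. Different components have orthogonal images. Dividing by the vacuum weight, we obtain for axial $\chi$

$$
\|Q\chi\|^2=\langle\chi,g\chi\rangle,\qquad
g=\prod_{r=0}^{\ell_+-1}\Big(1-\frac{2r}{K}\Big)\prod_{r=0}^{\ell_--1}\Big(1-\frac{2r-1}{K}\Big). \tag{A1}
$$

## Appendix B: Spectrum of a driven well

**Gap.** Use the basis $|n,S,M\rangle\propto(\mathbf a^\dagger\!\cdot\mathbf a^\dagger)^{(n-S)/2}Y_{SM}(\mathbf a^\dagger)|0\rangle$, with real solid harmonics $Y_{SM}$. Since $a_\alpha^\dagger$ multiplies polynomials by $x_\alpha$,

$$
\langle n+1,S',M'|a^\dagger_\alpha|n,S,M\rangle=\gamma_{nSS'}\int_{|\mathbf x|=1}Y_{S'M'}\,x_\alpha\,Y_{SM},\qquad\gamma_{nSS'}>0. \tag{B1}
$$

For $\alpha=z$, the integral requires $M'=M$ and $S'=S\pm1$. It then equals $[(S_>^2-M^2)/(4S_>^2-1)]^{1/2}$, with $S_>=\max(S,S')$.

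For $\Omega>0$, the $M=0$ block of $h$ is therefore connected and has nonpositive off-diagonal elements. The resolvent of $h$ is compact. By the Perron-Frobenius theorem, this block has a unique ground state, with strictly positive coefficients.

Now take the lowest state of a block with $M\ne0$, and copy the moduli of its coefficients into the $M=0$ block. This does not raise the energy. The copy has no vacuum component, so its energy is strictly above the minimum. Hence the ground state of $h$ is unique.

At $s=\mp\infty$ we have $\Omega=0$. The energies are, up to constants,

$$
\tfrac{U_0}{2}(n-2)^2+dn+\tfrac{U_2}{2}S(S+1)\qquad\text{and}\qquad\tfrac{U_0}{2}n^2+dn+\tfrac{U_2}{2}S(S+1).
$$

Their unique minima are the singlet pair $\phi_-$ and the vacuum $\phi_+$. The set of values $(\delta,\Omega)$ allowed by Eqs. (3) and (4), including these limits, is compact. The gap is continuous on it, so it is at least some $\Delta>0$.

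**Complex times.** Define $\|v\|_\mu=\|e^{\mu n}v\|$ and $\nu_j=1+n_j$. Conjugating $h$ by $e^{\mu n}$ only multiplies $a_z^\dagger$ and $a_z$ by $e^{\pm\mu}$. This gives an analytic family in $(\delta,\Omega,\mu)$ on the domain of $n^2$.

A simple isolated eigenvalue of such a family and its eigenvector continue analytically [17], here to a uniform neighborhood of the compact parameter set. For imaginary $\mu$ the conjugation is unitary. By continuation, the eigenvalue is independent of $\mu$ and the eigenvector is $e^{\mu n}\phi$.

The functions (3) have bounded derivatives for $|\mathrm{Im}\,s|\le1/2$. Thus, for small constants $\rho\le1/4$ and $0<\mu\le1$, the ground energy $e_j(s)$ and state $\phi_j(s)$ are analytic for $|\mathrm{Im}\,s|\le2\rho$, with

$$
\phi_j^T\phi_j=1,\qquad\|\phi_j\|_\mu\le2,\qquad\|\nu_j^2\phi_j\|_\mu+\|\partial_s\phi_j\|_\mu\le C. \tag{B2}
$$

The transpose refers to the Cartesian Fock basis, in which $h_j$ is symmetric.

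Call $v$ *excited* if $\phi_j(s)^Tv=0$. For such $v$, the overlap of $e^{\mu n}v$ with $\phi_j(\mathrm{Re}\,s)$ is at most $C(\rho+\mu)\|v\|_\mu$. Moreover, the conjugated operator $h_j-e_j$ differs from $h^0=(h_j-e_j)(\mathrm{Re}\,s)$ by a form bounded by $C(\rho+\mu)(h^0+1)$. After reducing $\rho$ and $\mu$, which we then fix,

$$
\mathrm{Re}\,\langle v,(h_j-e_j)v\rangle_\mu\ge\tfrac12\Delta\|v\|_\mu^2. \tag{B3}
$$

**Several wells.** For a nonempty set $A$ of wells, let $\mathcal E_A$ be the tensor product of their excited spaces. Put

$$
D_A=\sum_{j\in A}(h_j-e_j),\qquad\Lambda_A=\sum_{j\in A}\nu_j^2.
$$

Summing Eq. (B3) gives $\|D_Av\|_\mu\ge\frac12\Delta|A|\,\|v\|_\mu$ on $\mathcal E_A$. Since its resolvent is compact, $D_A$ is invertible there, with an inverse analytic in $s$.

The operator $D^0=\frac12\sum_{j\in A}(U_0n_j^2+U_2\mathbf S_j^2)$ commutes with $\Lambda_A$. It obeys $D^0\le C\Lambda_A$ and $\Lambda_A\le4D^0/U_0+2|A|$. For every $\gamma>0$,

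$$
\|(D_A-D^0)v\|_\mu\le C\Big\|\sum_{j\in A}\nu_jv\Big\|_\mu\le\gamma\|\Lambda_Av\|_\mu+C\gamma^{-1}|A|\,\|v\|_\mu.
$$

Taking $\gamma$ small, we conclude that, uniformly in $A$,

$$
C^{-1}\|\Lambda_Av\|_\mu\le\|D_Av\|_\mu\le C\|\Lambda_Av\|_\mu\qquad(v\in\mathcal E_A). \tag{B4}
$$

## Appendix C: Construction of the adiabatic state

Consider a bulk step. Let $\Phi_A=\bigotimes_{j\in A}\phi_j$, and let $\Phi$ be the product over all active wells. For a family $c=(c_A)$ with $c_A\in\mathcal E_A$, define as in Ref. [14]

$$
\hat c_A=c_A\Phi_A^T,\qquad\hat c=\sum_{A\ne\emptyset}\hat c_A,\qquad\chi=e^{\hat c}\Phi.
$$

These operators commute, and the product of two with overlapping sets vanishes. Every vector has a unique expansion $(f_\emptyset+\hat f)\Phi$, with $f_\emptyset$ a scalar. We use the norms

$$
|c|_0=\max_j\sum_{A\ni j}2^{|A|}\|c_A\|_\mu,\qquad
|c|_1=\max_j\sum_{A\ni j}2^{|A|}\|\Lambda_Ac_A\|_\mu.
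$$

**Equation for the exponent.** Let $\kappa_j=\phi_j'\phi_j^T-\phi_j\phi_j'^{\,T}$, where the prime is $\partial_s$, and let $\nabla=\partial_s-\sum_j\kappa_j$. Then $\nabla$ annihilates each $\phi_j$, preserves the excited spaces, and obeys the product rule. Set

$$
V_{jk}=\frac{W_{jk}}{K}-\frac{i\kappa_j}{m\tau},\qquad
e^{-\hat c}\sum_{j,k}V_{jk}\,e^{\hat c}\Phi=\big[G_\emptyset(c)+\hat G(c)\big]\Phi.
$$

Both $\nabla$ and $\sum_j(h_j-e_j)$ act on $\chi$ one cluster at a time. With $E=\sum_je_j+G_\emptyset$ and $(Dc)_A=D_Ac_A$, we get

$$
(\tilde H-i\partial_t)\chi=(E+\hat r)\chi,\qquad r=Dc+G(c)-\frac i\tau\nabla c. \tag{C1}
$$

**Bound on the nonlinear term.** Each monomial in Eq. (7) changes $n$ by at most one and is bounded relative to $\nu_j\nu_k$. Hence

$$
\|V_{jk}\psi\|_\mu\le\frac{w}{m}\|\nu_j\nu_k\psi\|_\mu,\qquad w=C(\lambda+1/\tau).
$$

We claim that, for $|c|_1,|\tilde c|_1\le1$,

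$$
|G(c)|_0\le Cw,\qquad|G(c)-G(\tilde c)|_0\le Cw\,|c-\tilde c|_1. \tag{C2}
$$

Fix $(j,k)$ and let $X=\{j,k\}$. Clusters disjoint from $X$ cancel in $e^{-\hat c}V_{jk}e^{\hat c}$. A product of three clusters that meet $X$ vanishes. What remains is a sum of terms with at most two factors $\hat c_{A_a}$ on each side of $V_{jk}$, all meeting $X$.

Apply such a term to $\Phi$. It vanishes unless the sets $A_a\setminus X$ are disjoint. In that case every $\phi^T$ outside $X$ meets a $\phi$ and gives exactly 1. The term has at most four components, labeled by sets $B\subset X\cup\bigcup_aA_a$. Each has norm at most

$$
\frac{Cw}{m}\prod_a\|\nu_{jk}^{A_a}c_{A_a}\|_\mu,
$$

where $\nu_{jk}^A$ keeps those factors of $\nu_j\nu_k$ whose well lies in $A$. Also, $2^{|B|}\le4\prod_a2^{|A_a|}$.

Since $\nu_{jk}^A\le\Lambda_A$, summing one weighted factor over all sets that meet $X$ gives at most $2|c|_1$. The Cauchy-Schwarz inequality and $\Lambda_A\ge|A|$ give

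$$
\sum_{(j,k)\text{ meeting }A}\|\nu_{jk}^Ac_A\|_\mu
\le2m\sum_{j\in A}\|\nu_jc_A\|_\mu+\sum_{j,k\in A}\|\nu_j\nu_kc_A\|_\mu
\le3m\|\Lambda_Ac_A\|_\mu. \tag{C3}
$$

Now sum the components whose set $B$ contains a given well $l$. There are two cases.

- If $l\in X$, there are at most $2m$ pairs $(j,k)$, and we sum over all the clusters.
- If $l\in A_a$, we first sum over the other clusters, then over $(j,k)$ using Eq. (C3), and finally over $A_a\ni l$.

In both cases the factor $m$ cancels. Thus $G$ is a polynomial of degree at most four, whose multilinear parts have norm at most $Cw$ from $|\cdot|_1$ to $|\cdot|_0$. This proves Eq. (C2).

**Iteration.** Define

$$
c^{(0)}=0,\qquad c^{(p+1)}=D^{-1}\Big[\frac i\tau\nabla c^{(p)}-G(c^{(p)})\Big].
$$

The iterates are analytic in $s$. They are axial, because each $\phi_j$ is axial and all the operations respect this symmetry.

For $0\le p\le P$, let $x_p$ be the supremum of $|c^{(p+1)}-c^{(p)}|_1$ on the strip $|\mathrm{Im}\,s|<\rho[1-p/(P+1)]$. By Cauchy's estimate, a derivative costs a factor $(P+1)/\rho$ on passing to the next strip. The $\kappa_j$ in $\nabla$ cost a factor $C|A|$, which $\Lambda_A$ absorbs. Equations (B4) and (C2) then give

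$$
x_0\le Cw,\qquad x_p\le C(w+P/\tau)\,x_{p-1},
$$

provided the iterates stay in the unit ball. Choose $\lambda$ small and $C_0$ large, so that $x_0\le1/2$ and $x_p\le x_{p-1}/e$. Then $\sum_px_p<1$, and the proviso holds by induction.

Take $c=c^{(P)}$. Its residual is $r=D(c^{(P)}-c^{(P+1)})$, so for real $s$

$$
|c|_1\le1,\qquad|r|_0\le Ce^{-P}. \tag{C4}
$$

**End points.** On the discs of radius $2\rho$ around $\pm s_P$,

$$
\mathrm{Re}\cosh s\ge\cos(\tfrac12)\cosh(s_P-\tfrac12)\ge P,
$$

so $|\Omega_j|\le Ce^{-P}$. For $P\ge P_0$, the bias is close to its limit on these discs, and the eigenvector at $\Omega=0$ is exactly $\phi_\pm$. Hence $\|\nu_j^2(\phi_j-\phi_\pm)\|_\mu\le Ce^{-P}$. Cauchy's estimate gives $\kappa_j=O(e^{-P})$ on the discs of radius $\rho$.

At $\Omega=0$, the product $\Phi_\pm=\phi_\pm^{\otimes m}$ is an eigenvector of every $W_{jk}$. Therefore $|G(0)|_0\le Ce^{-P}$ on the smaller discs. Repeating the iteration estimate with discs in place of strips gives

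$$
|c(\pm s_P)|_1\le Ce^{-P}. \tag{C5}
$$

## Appendix D: Error of one step

**An auxiliary norm.** Define $g_*$ by replacing each factor $f$ in Eq. (A1) by $\max(f,e^{-\mu})$. For axial vectors, let $\|\psi\|_*^2=\langle\psi,g_*\psi\rangle$. Put $\theta=(1-e^{-\mu})/2$ and require $\lambda\le\mu\theta/3$. In a bulk step $1/K\le\lambda$, so all factors of $g_*$ lie in $[e^{-\mu},e^\mu]$. Moreover,

$$
0\le g\le g_*\le2,\qquad g_*\ge e^{-\mu n},\qquad g_*=g\ \text{ for }n\le\theta K.
$$

Let $v_1$ and $v_2$ be axial vectors on a set of wells, with $n_1$ and $n_2$ atoms. The operator $v_1v_2^T$ contains spherical tensors of rank at most $n_1+n_2$. It thus splits into at most $2(n_1+n_2)+1$ parts with a definite change of $S$, each of ordinary norm at most $\|v_1\|\|v_2\|$. Each part changes $\sqrt{g_*}$ by a factor of at most $e^{\mu(n_1+n_2)/2}$.

For general axial $v_1$ and $v_2$, the number components decay as $e^{-\mu n_1}\|v_1\|_\mu$ and $e^{-\mu n_2}\|v_2\|_\mu$. The sum over $n_1$ and $n_2$ therefore converges. Using $\|\Phi_A\|_\mu\le2^{|A|}$, we obtain the operator bounds

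$$
\|v_1v_2^T\|_*\le C\|v_1\|_\mu\|v_2\|_\mu,\qquad
\|\hat f\|_*\le C\sum_A2^{|A|}\|f_A\|_\mu\le Cm|f|_0. \tag{D1}
$$

For the state of Appendix C, $\|\chi\|_\mu\le(2e)^m$ and $1=\Phi^T\chi\le2^m\|\chi\|_*$. Hence

$$
\|\chi\|_*^2-\|Q\chi\|^2\le2e^{-2\mu\theta K}(4e)^{2m}\|\chi\|_*^2\le\tfrac34\|\chi\|_*^2,
$$

where we used $\mu\theta K\ge3m$. It follows that

$$
\|\chi\|_*\le2\|Q\chi\|. \tag{D2}
$$

**Bulk steps.** Let $\tilde\Psi=e^{-i\int E\,dt}\,Q\chi$. Equations (C1), (C4), (D1), and (D2) give

$$
\|(H-i\partial_t)\tilde\Psi\|\le\zeta\|\tilde\Psi\|,\qquad\zeta=Cme^{-P}.
$$

This is a relative bound, so it holds even if $E$ is complex. Let $\mathcal U(t)$ be the unitary evolution from the start $t_0$ of the step. Grönwall's inequality applied to $\mathcal U^{-1}\tilde\Psi$ yields

$$
\|\tilde\Psi(t)-\mathcal U(t)\tilde\Psi(t_0)\|\le\big(e^{\zeta(t-t_0)}-1\big)\|\tilde\Psi(t_0)\|. \tag{D3}
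$$

At the end points, write $\chi=e^{\hat c}\prod_j[1+(\phi_j-\phi_\pm)\phi_\pm^T]\,\Phi_\pm$. Since $2m\le\theta K$, we have $\|\Phi_\pm\|_*=\|Q\Phi_\pm\|$. Equations (C5) and (D1) then give

$$
\|Q\chi(\pm s_P)-Q\Phi_\pm\|\le\big(e^{Cme^{-P}}-1\big)\|Q\Phi_\pm\|. \tag{D4}
$$

By Eq. (5), $Q\Phi_-$ is a nonzero multiple of the input state, and $Q\Phi_+=|K\rangle$. Normalizing the vectors in Eqs. (D3) and (D4) proves Eq. (8) when $m\tau s_Pe^{-P}$ is below a small constant. Otherwise Eq. (8) holds trivially after enlarging $C$.

**Seed steps.** With $\lambda$ now fixed, only finitely many values of $K$ occur. The singlet space is finite dimensional, with basis vectors proportional to $\sum_M|K-n,S,M\rangle|n,S,M\rangle$.

By Eq. (B1), each allowed tunneling element is $-\Omega$ times a positive sum of squares. Each basis state with $n>0$ is connected to one with smaller $n$. The ground state is thus unique for $\Omega>0$.

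At $\Omega=0$, the energies are

$$
\tfrac12(U_0+u_0)n^2+\delta n+\tfrac12(U_2+u_2)S(S+1).
$$

At $s=-\infty$, the convex part $\frac12(U_0+u_0)n^2+\delta n$ is larger at $n=3$ than at $n=2$. It is also larger at $n=1$, by $U_0/2-3u_0/2-d\ge U_0/40$. So the unique ground state has $n=2$ and $S=0$. At $s=+\infty$ it has $n=0$. Compactness gives a uniform gap.

Appendix C and Eqs. (D3) and (D4) now apply in the ordinary norm, with the whole singlet space treated as one well and with $W=0$, $\nu=1$, and $Q=1$. Enlarging $C$, $C_0$, and $P_0$ completes the proof of the Proposition. ∎

**Occupations.** In a bulk step, expand $e^{-\hat c}n_je^{\hat c}\Phi=(f_\emptyset+\hat f)\Phi$. Only clusters containing $j$ contribute, at most one on each side. Hence $|f_\emptyset|+\sum_A2^{|A|}\|f_A\|_\mu\le C$. Since $n_jQ=Qn_j$, Eqs. (D1) and (D2) give $\|n_jQ\chi\|\le C\|Q\chi\|$.

With the parameters of Theorem 1, the true state stays within $C/N$ of the normalized approximate state, in which each idle well holds zero or two atoms. Since $n_j\le N$, this gives $\langle n_j^2\rangle\le C$. In a seed step the active well holds fewer than $1/\lambda$ atoms.

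## Appendix E: Lower bound on the time

Let $\pi_j$ project well $j$ onto the singlet pair, and let $\mathcal N=\sum_j(1-\pi_j)$, summed over all tight wells. Number conservation gives

$$
n_b+\sum_jn_j(1-\pi_j)=2(\mathcal N+1).
$$

Put $y=\langle\mathcal N\rangle+1$. Only the tunneling changes $\mathcal N$. With $B_\alpha=\sum_jJ_ja_{j\alpha}\pi_j$ and $B'_\alpha=\sum_jJ_j\pi_ja_{j\alpha}$,

$$
|\dot y|\le2\sum_\alpha\|b_\alpha\Psi\|\,\big(\|B_\alpha\Psi\|+\|B'_\alpha\Psi\|\big).
$$

Since $\pi_ja_{j\alpha}\pi_j=0$, the Cauchy-Schwarz inequality gives

$$
\sum_\alpha\|B'_\alpha\Psi\|^2\le\omega^2\sum_j\langle n_j(1-\pi_j)\rangle\le2\omega^2y.
$$

Operators on different wells commute, and $\|a_{j\alpha}\pi_j\|^2=2/3$. Therefore

$$
\|B_\alpha\Psi\|^2\le\Big(\sum_j|J_j|\,\|\pi_ja_{j\alpha}^\dagger(1-\pi_j)\Psi\|\Big)^2+\tfrac23\omega^2\le\tfrac23\omega^2y.
$$

Together with $\langle n_b\rangle\le2y$, these bounds give $|\dot y|\le8\omega y$. Initially $y=1$, and fidelity $F$ requires $y\ge FN/2$. This proves Theorem 2. ∎

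## Appendix F: Initial pairs and robustness of the CAM protocol

**Initial pairs.** Spin-changing oscillations can turn a polar pair into a singlet pair [18]. In the Zeeman basis $\{|0,2,0\rangle,|1,0,1\rangle\}$, an isolated well at $q=3U_2/2$ has the Hamiltonian

$$
U_2\begin{pmatrix}-1&\sqrt2\\ \sqrt2&1\end{pmatrix}+\text{const}.
$$

After a time $\pi/(2\sqrt3\,U_2)$, the state $|0,2,0\rangle$ becomes $(|0,2,0\rangle-\sqrt2\,|1,0,1\rangle)/\sqrt3$ up to a phase. This is exactly the singlet. The collector can start as one such well, because its singlet remains an eigenstate when $u_0$ and $u_2$ are lowered.

**Magnetic field.** A uniform linear Zeeman term is linear in the total spin. It annihilates the evolving state at all times and so leaves it unchanged. The quadratic term is $q(N-N_0)$, where $N_0$ counts atoms with zero spin projection along the field. After subtracting a constant, its norm is $N|q|/2$. By Duhamel's formula, it changes the final vector by at most $\frac N2\int|q|\,dt$, up to a phase.

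**Atom loss.** For uniform one-body loss at rate $\Gamma$, no atom is lost with probability $e^{-\Gamma NT}$. In that case the evolution is unchanged. All other outcomes are orthogonal to $|N\rangle$, so the fidelity becomes $e^{-\Gamma NT}F$.
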